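# Persistence and Scaling of the Pseudogap in a Resonant Fermi Gas with Large Negative Effective Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the pseudogap of a Fermi gas near a narrow Feshbach resonance, where the effective range $r_{\rm e}$ is large and negative. An earlier numerical $T$-matrix study found that the pseudogap region at unitarity ends at $k_{\rm F}r_{\rm e}\simeq-530$. We solve the same equations asymptotically and show that the dip in the density of states survives for arbitrarily large $|r_{\rm e}|$. The spectrum approaches a universal function, which we give explicitly. Its energy scale is proportional to $|k_{\rm F}r_{\rm e}|^{-2/3}$, and the pseudogap temperature obeys $T_{\rm pg}-T_{\rm c}\propto|k_{\rm F}r_{\rm e}|^{-1/3}$ at every fixed scattering length. Power counting of the full diagram series gives the same energy and temperature scales, and fixes the negative-frequency tail of the density of states beyond the $T$-matrix approximation.

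## I. Introduction

Feshbach resonances allow an ultracold Fermi gas to be tuned through the crossover from Bardeen-Cooper-Schrieffer (BCS) pairing to Bose-Einstein condensation (BEC) [1,2]. Above the superfluid transition temperature $T_{\rm c}$, pairing fluctuations can produce a dip in the single-particle density of states, called the pseudogap [3,4]. For broad resonances, a pseudogap has been reported experimentally [5], and its description by $T$-matrix theories continues to be refined [6,7].

A narrow resonance, such as the one studied in $^6$Li [8], adds a large negative effective range $r_{\rm e}$ to the scattering length $a$. The thermodynamics is then perturbative in $1/|k_{\rm F}r_{\rm e}|$, where $k_{\rm F}$ is the Fermi momentum [9]. Tajima [10] computed the pseudogap temperature $T_{\rm pg}$ as a function of $r_{\rm e}$ in the non-selfconsistent $T$-matrix approximation. He found that $T_{\rm pg}$ at $1/a=0$ merges with $T_{\rm c}$ at $k_{\rm F}r_{\rm e}\simeq-530$, and concluded that mean-field theory applies beyond this point. Later studies treated $T_{\rm c}$ for both signs of $r_{\rm e}$ [11] and the two-dimensional pseudogap [12]. To our knowledge, the three-dimensional pseudogap boundary at large $|r_{\rm e}|$ has not been revisited.

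In this paper, we show that the equations of Ref. [10] have a pseudogap at arbitrarily large $|r_{\rm e}|$. For fixed $1/k_{\rm F}a$ and $r_{\rm e}\to-\infty$, its energy scale and temperature range are

$$E_0\simeq2.77\,\varepsilon_{\rm F}|k_{\rm F}r_{\rm e}|^{-2/3},\qquad \frac{T_{\rm pg}-T_{\rm c}}{T_{\rm F}}\simeq0.617\,\beta_*|k_{\rm F}r_{\rm e}|^{-1/3}. \tag{1}$$

Here $\varepsilon_{\rm F}=T_{\rm F}$ is the Fermi energy. The pure number $\beta_*$ is defined by an explicit integral, and we prove that $0<\beta_*<\infty$. We also determine which of these results hold beyond the $T$-matrix approximation.

The dominance of classical pair fluctuations near $T_{\rm c}$ is an established idea [13,14]. The closest analytic work is that of Perali *et al.* [3], who evaluated the self-energy due to a free-boson pole in the BEC regime and found a square-root threshold singularity at $T_{\rm c}$. In our problem the binding energy and the chemical potential are both negligible. That singularity then meets the bottom of the atomic band and generates the scale $E_0$.

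Section II reduces the $T$-matrix equations to a scaling form. Section III establishes the presence and disappearance of the dip, and then discusses higher-order diagrams. Section IV summarizes the results. We use $\hbar=k_{\rm B}=2m=k_{\rm F}=1$ and unit volume, so that $\varepsilon_{\rm F}=1$ and the density is $N=1/3\pi^2$. The small parameter is $\gamma=1/|k_{\rm F}r_{\rm e}|$.

## II. Formulation

We use the coupled fermion-boson Hamiltonian [9,10]

$$\hat H=\sum_{\mathbf p,\alpha}\xi_{\mathbf p}c^\dagger_{\mathbf p\alpha}c_{\mathbf p\alpha}+\sum_{\mathbf q}\Big(\frac{q^2}{2}+2\nu-2\mu\Big)\phi^\dagger_{\mathbf q}\phi_{\mathbf q}+g\sum_{\mathbf p,\mathbf q}\big(\phi^\dagger_{\mathbf q}c_{\mathbf q/2+\mathbf p\uparrow}c_{\mathbf q/2-\mathbf p\downarrow}+{\rm H.c.}\big). \tag{2}$$

The operators $c$ and $\phi$ annihilate atoms and molecules, and $\xi_{\mathbf p}=p^2-\mu$. The coupling and the renormalized threshold are $g^2=32\pi\gamma$ and $2\nu_{\rm r}=-4\gamma/a$.

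In the $T$-matrix approximation, the molecular propagator at complex frequency $Z$ is

$$D^{-1}(\mathbf q,Z)=Z-\frac{q^2}{2}-2\nu_{\rm r}+2\mu+g^2\Pi,\qquad \Pi=-\frac{\sqrt K}{8\sqrt2\pi}-\sum_{\mathbf k}\frac{2f(\xi_{\mathbf k+\mathbf q/2})}{2k^2+K}, \tag{3}$$

where $K=q^2/2-2\mu-Z$ and $f$ is the Fermi function. Write $D(\mathbf q,Z)=\int d\Omega\,B(\mathbf q,\Omega)/(Z-\Omega)$, and let $n$ be the Bose function. The atomic self-energy is

$$\Sigma(\mathbf p,z)=g^2\sum_{\mathbf q}\int d\Omega\,B(\mathbf q,\Omega)\frac{n(\Omega)+f(\xi_{\mathbf q-\mathbf p})}{Z-\Omega},\qquad Z=z+\xi_{\mathbf q-\mathbf p}. \tag{4}$$

With $G=(z-\xi_{\mathbf p}-\Sigma)^{-1}$, the density of states at resolution $\delta$ is $\rho(\omega)=-\pi^{-1}\sum_{\mathbf p}{\rm Im}\,G(\mathbf p,\omega+i\delta)$. We measure the distance from the transition by $b=-D^{-1}(0,0)$, which vanishes at $T_{\rm c}$, and define $E_q=q^2/2+b$.

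We take $\gamma\to0$ at fixed $1/a$, with $T=O(1)$ and $|\mu|\ll T$. The Fourier transform of $1/(2k^2+K)$ is bounded by $1/8\pi r$. The thermal part of $\Pi$ is therefore $O(1)$, uniformly in $\mathbf q$ and $Z$. Moreover, $\Pi(\mathbf q,0)$ is smooth in $\mathbf q$, because fermionic Matsubara frequencies do not vanish. It follows that

$$\begin{aligned}D^{-1}(\mathbf q,Z)&=Z-E_q+O\big(\gamma[1+q+|Z|^{1/2}]\big),\\ -D^{-1}(\mathbf q,0)&=b+\tfrac12q^2[1+O(\gamma)],\\ b&=2\nu_{\rm r}-2\mu+O(\gamma).\end{aligned} \tag{5}$$

Next we split $n(\Omega)=T/\Omega+\tilde n(\Omega)$, where $\tilde n$ is bounded and analytic near the real axis. Equation (4) becomes, exactly,

$$\Sigma=g^2\sum_{\mathbf q}\bigg\{T\frac{D(\mathbf q,Z)-D(\mathbf q,0)}{Z}+\big[\tilde n(Z)+f(\xi_{\mathbf q-\mathbf p})\big]D(\mathbf q,Z)+\int d\Omega\,B\,\frac{\tilde n(\Omega)-\tilde n(Z)}{Z-\Omega}\bigg\}. \tag{6}$$

Let $|z|$, ${\rm Im}\,z$ and $p^2$ be of order $\gamma^{2/3}$, with $b=O(\gamma^{2/3})$. The last two terms decay as $q^{-4}$ and contain at most one small denominator. They contribute at most $O(\gamma\ln\gamma^{-1})$.

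The first term is dominated by $q^2\sim\gamma^{2/3}$. By Eq. (5), replacing $D$ there by $(Z-E_q)^{-1}$ makes an error $O(\gamma)$, and leaves $g^2T\sum_{\mathbf q}[E_q(Z-E_q)]^{-1}$. The denominator is

$$Z-E_q=Y-2\nu_{\rm r}+\tfrac12(\mathbf q-2\mathbf p)^2+O(\gamma),\qquad Y=z-\xi_{\mathbf p},$$

and $\nu_{\rm r}=O(\gamma)$ can be dropped. The remaining convolution of two Yukawa propagators gives

$$\Sigma=\frac{g^2T}{2\pi p}\arctan\frac{\sqrt2\,p}{\sqrt b+\sqrt Y}+O(\gamma\ln\gamma^{-1}). \tag{7}$$

The leading term is of order $\gamma^{2/3}$, the same as $Y$, so it must be kept in the denominator of $G$.

We now introduce

$$E_0=\Big(\frac{g^2T}{\sqrt2\pi}\Big)^{2/3}=(16\sqrt2\,T\gamma)^{2/3},\quad w=\frac{z+\mu}{E_0},\quad P=p\sqrt{\frac2{E_0}},\quad\beta=\sqrt{\frac b{E_0}}. \tag{8}$$

The difference between $G$ and the free propagator decays as $P^{-4}$, so the limit can be taken under the momentum integral. With $\rho_{\rm F}=mk_{\rm F}/2\pi^2$, we obtain

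$$\frac{\rho}{\rho_{\rm F}\sqrt{E_0}}\to\frac{R_\beta(w)}{\sqrt2\pi},\qquad R_\beta(w)=-{\rm Im}\int_0^\infty\frac{P^2dP}{y-S}, \tag{9}$$

$$y=w-\frac{P^2}{2},\qquad S=\frac1P\arctan\frac{P}{\beta+\sqrt y}.$$

The convergence is locally uniform for ${\rm Im}\,w>0$. On the real axis it therefore holds after averaging over any fixed interval of $w$. The free gas corresponds to $R=\pi\sqrt{2w}$. The scattering length has dropped out.

## III. Results

We begin by relating $\beta$ to the temperature. The corrections to $G$, and to the nonzero Matsubara modes of $D$, are regular in $\gamma$. The zero mode of $D$ is controlled by Eq. (5). The number equation is thus

$$N=2\sum_{\mathbf p}f(\xi_{\mathbf p})+2\sum_{\mathbf q}n(E_q)+O(\gamma). \tag{10}$$

At $b=0$ it gives $T_{\rm c}=T_0+O(\gamma)$, where $T_0=0.2042$ is the known narrow-resonance value [10]. A small $b$ lowers the molecular density by $T\sqrt{2b}/2\pi+O(b)$, while the density at $b=\mu=0$ scales as $T^{3/2}$. At fixed $N$, we find

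$$T-T_{\rm c}=2\sqrt2\pi T_0^2\sqrt b+O(b)+O(\gamma)=0.617\,\beta\gamma^{1/3}+O(\gamma^{2/3}). \tag{11}$$

Setting $T=T_0$ in Eq. (8) gives the value of $E_0$ in Eq. (1).

For real $w$, the function $R_\beta$ is the sum of a pole part and a continuum part. The pole is the unique positive root $y(P)$ of $y=S$. It forms a band $w=P^2/2+y(P)$ whose lower edge is strictly positive, and its contribution grows as $\pi\sqrt{2w}$ at large $w$.

The continuum comes from $y=-s^2<0$. There $S=(\Theta-i\Lambda)/P$, with

$$\Theta=\frac12\Big[\arctan\frac{P+s}{\beta}+\arctan\frac{P-s}{\beta}\Big],\qquad\Lambda=\frac14\ln\frac{(P+s)^2+\beta^2}{(P-s)^2+\beta^2}. \tag{12}$$

Its contribution is

$$R^{\rm c}_\beta(w)=\int_{P^2>2w}\frac{P^3\Lambda\,dP}{(Ps^2+\Theta)^2+\Lambda^2},\qquad s^2=\frac{P^2}{2}-w. \tag{13}$$

We first prove that there is a dip at $T_{\rm c}$, by showing that $R_0(-1)>R_0(0)$. Only the continuum contributes near these two points, and it is continuous there. At $\beta=0$, Eq. (12) reduces to $\Theta=0$, $\Lambda={\rm artanh}(P/s)$ for $P<s$, and to $\Theta=\pi/2$, $\Lambda={\rm artanh}(s/P)$ for $P>s$.

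At $w=0$, $\Lambda$ is the constant $\ell=\ln(1+\sqrt2)$. With $\chi=\pi-2i\ell$,

$$R_0(0)=-{\rm Im}\int_0^\infty\frac{2\chi\,dP}{P^3+\chi}=\frac{4\pi}{3\sqrt3}(\pi^2+4\ell^2)^{1/6}\sin\Big(\frac13\arctan\frac{2\ell}{\pi}\Big)=0.6288\ldots \tag{14}$$

At $w=-1$ we have $s^2=1+P^2/2$, and we split the integral at $P=\sqrt2$. For $P<\sqrt2$, set $X=P^2/s^2$. The integrand is

$$\frac{P^2}{s^2}\,\frac{u}{1+u^2},\qquad u=\Big(1-\frac X2\Big)^{3/2}F(X),\qquad F(X)=\frac{{\rm artanh}\sqrt X}{\sqrt X}.$$

The logarithmic mean of two positive numbers is at most one third of their arithmetic mean plus two thirds of their geometric mean [15]. Applied to $1\pm\sqrt X$, this gives $F\ge3/(1+2t)$ with $t=\sqrt{1-X}$. Hence

$$u\ge\frac{3[(1+t^2)/2]^{3/2}}{1+2t}>0.73,$$

where the minimum lies at $t=(\sqrt{41}-3)/8$.

In the other direction, $u\le(1-X/2)F$. This function is convex, because its Taylor coefficients of order two and higher are positive. For $P\le1.4$, that is $X\le98/99$, its endpoint values give $u<1.52$. Thus $u/(1+u^2)>0.459$ on this interval, and the first region contributes more than

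$$0.459\int_0^{1.4}\frac{P^2dP}{1+P^2/2}=0.459\Big(2.8-2\sqrt2\arctan\frac{1.4}{\sqrt2}\Big)>0.272. \tag{15}$$

For $P>\sqrt2$, the substitution $U=P^{-2}$ gives

$$\int_0^{1/2}\frac{2\Lambda\,dU}{A^2+4\Lambda^2U^3},\qquad A=1+2U+\pi U^{3/2},\qquad\Lambda={\rm artanh}\sqrt{\tfrac12+U}.$$

We keep only $U\le0.49$. There $\Lambda<3<A/(2U^{3/2})$, so the integrand increases with $\Lambda$. Since $\Lambda(U)$ is convex, we may replace it by the lower bound $\Lambda_1=0.88+1.41U$.

The function $M=(A^2+4\Lambda_1^2U^3)^{1/2}$ is convex, being the norm of two nonnegative convex functions. It satisfies $M(0)=1$, $M(0.16)<1.53$ and $M(0.49)<3.25$. It therefore lies below the piecewise linear function $\bar M$ through these three values. The second region contributes more than

$$\int_0^{0.16}\frac{2\Lambda_1\,dU}{\bar M^2}+\int_{0.16}^{0.49}\frac{2\Lambda_1\,dU}{\bar M^2}>0.204+0.170. \tag{16}$$

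Both integrals are elementary. Equations (14)–(16) give

$$R_0(-1)>0.646>0.629>R_0(0). \tag{17}$$

Since $R_0$ rises again at large $w$, it has a dip. Inequality (17) also holds for averages over small intervals around $w=-1$ and $w=0$, and such averages are continuous in $\beta$. The dip therefore persists for sufficiently small $\beta>0$.

We next prove that $R_\beta$ is increasing on the whole real axis when $\beta$ is large. Rescale $P$, $s$ and $R$ by $\beta$, and $w$ and $y$ by $\beta^2$. The denominator in Eq. (9) becomes $y-\eta S$, with $\eta=\beta^{-3}$ and

$$S=\int_0^\infty d\tau\,e^{-(1+\sqrt y)\tau}\,{\rm sinc}(P\tau),\qquad{\rm sinc}\,x=\frac{\sin x}{x}. \tag{18}$$

For real $P$, this representation gives $|S|\le1$ and $|P\partial_PS|\le2$. Every derivative with respect to $P^2$ or $\sqrt y$ is also bounded. On the cut, $-{\rm Im}\,S=sh$, where

$$h=\int_0^\infty d\tau\,\tau e^{-\tau}{\rm sinc}(s\tau)\,{\rm sinc}(P\tau)$$

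obeys the same bounds in $P$. Both $S$ and $h$ equal one at $P=s=0$. Below, $c$ and $C$ denote positive constants independent of $\eta$ and $w$, and $w_0$ is a small constant fixed in step (i).

(i) Let $|w|\le w_0$. Use $s$ as the integration variable, with $P^2=2(s^2+w)$. Then $R^{\rm c}=2\eta\int ds\,s^2Ph/|s^2+\eta S|^2$, and

$$\frac{dR^{\rm c}}{dw}=2\eta\int\frac{s^2ds}{P|s^2+\eta S|^2}\Big\{h+2P^2\partial_{P^2}h-2P^2h\,\partial_{P^2}\ln|s^2+\eta S|^2\Big\}. \tag{19}$$

There is no boundary term, because $P$ vanishes at the lower limit when $w<0$.

Fix a small $s_0$ and require $w_0+\eta\le s_0^2/4$. For $s\le s_0$, we have ${\rm Re}\,S\ge1/2$ and hence $\eta/|s^2+\eta S|\le2$. The braces then equal $1+O(s_0^2)$ and exceed $1/2$. With $d=|w|+\eta$, the interval $2d\le s^2\le4d$ alone contributes at least $c\eta/d$.

For $s\ge s_0$, the braces are bounded and the integrand is $O(s^{-3})$. This region contributes at most $C\eta/s_0^2$ in magnitude. Thus $dR^{\rm c}/dw>0$ if $w_0$ and $\eta$ are small enough.

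The pole part equals $\pi P/Q$, with $Q=1-\eta\partial_yS+2\eta\partial_{P^2}S$. In the present range, $\eta/2\le y\le\eta$ and $dy/dP^2=O(\eta)$. Consequently $Q=1+O(\sqrt\eta)$ and $dQ/dP^2=O(\sqrt\eta)$. Both $w$ and $P/Q$ increase with $P$, so the pole part also increases with $w$, starting from zero.

(ii) Let $w\le-w_0$. Only the continuum contributes. With $x=P/s$ and $s^2=|w|/(1-x^2/2)$,

$$R=\eta\int_0^{\sqrt2}\frac{x\,\Phi\,dx}{|1+\eta S/s^2|^2},\qquad\Phi=\frac14\int_{(x-1)^2}^{(x+1)^2}\frac{dv}{v|w|+1-x^2/2}. \tag{20}$$

The second expression gives

$$\int x\Phi\,dx\le\frac{C}{|w|},\qquad-|w|\,\partial_{|w|}\int x\Phi\,dx\ge\frac{c}{|w|}.$$

By Eq. (18), the factor $|1+\eta S/s^2|^{-2}$ is $1+O(\eta)$, and its derivative $|w|\partial_{|w|}$ is $O(\eta)$. Both estimates are uniform in $x$ and $w$. Therefore $dR/dw\ge\eta(c-C\eta)/w^2>0$.

(iii) Let $w\ge w_0$. For $0\le\arg w\le\pi/2$ and $-\pi/4\le\arg P\le0$, rotate the contour in Eq. (18) so that $P\tau$ is real. This shows that $S$ is analytic, with $|S|\le\sqrt2$ and $|\partial_{\sqrt y}S|\le2$.

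At large ${\rm Im}\,w$, the denominator $y-\eta S$ has no zero in this sector. We may thus move the $P$ contour to $\arg P=-\pi/4$ and then continue back to real $w$. On the new contour $y=w+i|P|^2/2$, so $|y|\ge w_0\gg\eta$.

The correction to the free integral is $\int P^2dP\,\eta S/[y(y-\eta S)]$. Its derivative with respect to $w$ is bounded by

$$C\eta\int|P|^2d|P|\,\big(|y|^{-3}+|y|^{-5/2}\big)\le C'\eta\,(w^{-3/2}+w^{-1}).$$

For small $\eta$, this is less than the free slope $\pi/\sqrt{2w}$. The proof of monotonicity is complete.

We can now determine the pseudogap temperature. Returning to the variables of Eq. (8), define

$$\beta_*=\sup\{\beta\ge0:\ R_\beta(w)\text{ is not nondecreasing in }w\}. \tag{21}$$

The two preceding arguments prove that $0<\beta_*<\infty$. We have not evaluated this constant numerically.

Whenever $R_\beta$ has a dip, Eq. (9) forces $\rho$ to have one for all sufficiently small $\gamma$, including at $\delta=0^+$. For $\beta>\beta_*$, the Lorentzian average of $R_\beta$ has a strictly positive slope. In that case no dip remains as $\gamma\to0$ in any window $|\omega|=O(E_0)$ at resolution $\delta=\sigma E_0$, however small the fixed $\sigma>0$ is.

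Defining $T_{\rm pg}$ by the disappearance of the dip on the scale $E_0$, we obtain Eq. (1) from Eq. (11). The lower bound on $T_{\rm pg}$, and hence the absence of an end point, does not depend on this convention.

These results change the interpretation of the narrow-resonance regime in two ways. First, the static approximation used in Ref. [10] predicts a gap $\Delta_{\rm pg}=g\sqrt{N_{\rm b}}\simeq1.24\gamma^{1/2}$, where $N_{\rm b}\simeq0.453N$ is the molecular density. This is parametrically larger than $E_0$. Equation (9) shows that the density of states at $E_0\ll\omega\ll\Delta_{\rm pg}$ is in fact the free one to leading order. The static approximation fails because most molecules have kinetic energies of order $T\gg\Delta_{\rm pg}$.

Second, Ref. [10] used the fixed resolution $\delta=0.01\varepsilon_{\rm F}$, so that $\sigma=\delta/E_0$ grows with $|r_{\rm e}|$. At the reported end point, $E_0\simeq0.042\varepsilon_{\rm F}$ and $\sigma\simeq0.24$. At a distance $E_0$ below its edge, a free band broadened by this amount has a tail $R\simeq\pi\sigma/\sqrt2\simeq0.5$, comparable to $R_0(0)$ itself. We therefore infer that the end point is a resolution effect. The scaling form predicts that it moves as $|r_{\rm e}|\propto\delta^{-3/2}$ when $\delta\to0$.

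We finally go beyond the $T$-matrix approximation. The following is power counting, valid order by order, of the type used for hot scalar fields [16]. We do not prove that the resulting series converges.

In the Keldysh basis, an $L$-loop diagram for the retarded atomic propagator contains at most $L$ statistical lines. At energies $E\ll T$ and momenta of order $\sqrt E$, each loop gives a factor $g^2/\sqrt E$. A molecular statistical line supplies an additional factor $\coth(E/2T)\sim T/E$, whereas an atomic one supplies a bounded factor. A diagram with $j\le L$ molecular statistical lines therefore has relative size

$$(E_0/E)^{3L/2}\,(E/T)^{L-j}. \tag{22}$$

At $E\sim E_0$, only $j=L$ survives as $\gamma\to0$. Cutting these $L$ lines leaves a tree, so such a diagram has no closed atomic loop. It consists of one open atomic line and $L$ classical molecular lines.

Loops at thermal momenta shift $\mu$ and $\nu_{\rm r}$ by $O(\gamma)\ll E_0$. They also generate quartic vertices of order $\gamma^2$, whose dimensionless strength at the scale $E_0$ is $\gamma^2T/\sqrt{E_0}\sim\gamma^{5/3}$. Neither effect changes the leading terms of Eqs. (11) and (22).

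The surviving diagrams are those of the averaged propagator of

$$i\partial_t\Psi=\begin{pmatrix}-\nabla^2-\mu&\Delta\\ \Delta^*&\nabla^2+\mu\end{pmatrix}\Psi,\qquad\langle\Delta(\mathbf r,t)\Delta^*(0,0)\rangle=g^2T\sum_{\mathbf q}\frac{e^{i\mathbf q\cdot\mathbf r-iE_qt}}{E_q}, \tag{23}$$

where $\Delta$ is a complex Gaussian field and $\mu=\nu_{\rm r}-b/2$. Related Gaussian models in one dimension are studied in Ref. [17].

The $L$-loop self-energy of Eq. (23) has superficial ultraviolet degree $2-3L<0$. In the variables of Eq. (8), only $\beta$ remains at fixed $1/a$. The full theory thus has the same energy scale $\gamma^{2/3}$ and temperature scale $\gamma^{1/3}$, although its scaling function need not equal $R_\beta$. For $\beta\gg1$ each loop carries a factor of order $1/\beta$. Any dip visible on the scale $E_0$ is therefore confined to $T-T_{\rm c}=O(\gamma^{1/3})$.

At energies well above $E_0$ in magnitude, Eq. (22) shows that the one-loop term is the leading correction in the full theory. At $T_{\rm c}$, its negative-frequency weight follows from Eq. (20), with $\int_0^{\sqrt2}x\Lambda\,dx=(\sqrt2+\ell)/2$:

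$$\frac{\rho(\omega)}{\rho_{\rm F}}\simeq\frac8\pi\big[\sqrt2+\ln(1+\sqrt2)\big]\frac{T_{\rm c}}{|k_{\rm F}r_{\rm e}|\,|\omega|},\qquad E_0\ll-\omega\ll T_{\rm c}. \tag{24}$$

The expansion also controls the dip on the molecular side of the scaling region. Let the binding energy $\varepsilon_{\rm b}=-2\nu_{\rm r}$ satisfy $E_0\ll\varepsilon_{\rm b}\ll T$, and put $\epsilon=\varepsilon_{\rm b}/E_0$. Then $y$ is replaced by $y+\epsilon$ in $S$, and the expansion parameter is $\epsilon^{-3/2}$. For $-\epsilon<w<0$, the leading term is

$$R=\int_0^\infty\frac{2s\Lambda\,ds}{(s^2+\epsilon)^2},\qquad P^2=2(s^2+w+\epsilon).$$

By Eq. (12), $\partial_P\Lambda$ has the sign of $\beta^2-s^2-2(w+\epsilon)$. Hence $R$ decreases for $\beta^2/2-\epsilon<w<0$, just below the rising atomic band. The full theory therefore has a dip whenever $b<2\varepsilon_{\rm b}$. Equation (11) turns this into the leading-order bound $T_{\rm pg}-T_{\rm c}>1.04\,T_{\rm F}(k_{\rm F}^2a|r_{\rm e}|)^{-1/2}$.

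At $1/a=0$, diagrams of all orders are comparable at $|\omega|\sim E_0$. We have established the dip there only for the $T$-matrix theory. Whether it survives in the complete average of Eq. (23) remains open.

## IV. Summary

We have solved the non-selfconsistent $T$-matrix theory of a Fermi gas in the narrow-resonance limit. At every fixed scattering length, its low-energy density of states approaches the function in Eq. (9). This function has a dip at $T_{\rm c}$ and becomes monotone at a finite scaled temperature. The pseudogap region therefore narrows as $|k_{\rm F}r_{\rm e}|^{-1/3}$ and does not terminate at a finite effective range, contrary to the conclusion of Ref. [10].

Power counting of all diagrams gives the same scales. Although the thermodynamics becomes that of an ideal atom-molecule mixture, the spectrum near $T_{\rm c}$ remains strongly coupled below $E_0\propto|k_{\rm F}r_{\rm e}|^{-2/3}$. The tail in Eq. (24) and the dip on the molecular side hold beyond the $T$-matrix approximation.

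The results are asymptotic. They require $E_0\ll T_{\rm c}$, or $|k_{\rm F}r_{\rm e}|\gg50$, and the relative corrections decrease only as $|k_{\rm F}r_{\rm e}|^{-1/3}$, up to a logarithm. A numerical solution of the linear stochastic equation (23) would decide whether the dip at unitarity is present in the full theory.

## References

[1] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] G. C. Strinati, P. Pieri, G. Röpke, P. Schuck, and M. Urban, Phys. Rep. **738**, 1 (2018).

[3] A. Perali, P. Pieri, G. C. Strinati, and C. Castellani, Phys. Rev. B **66**, 024510 (2002).

[4] S. Tsuchiya, R. Watanabe, and Y. Ohashi, Phys. Rev. A **80**, 033613 (2009).

[5] X. Li *et al.*, Nature **626**, 288 (2024).

[6] C. Li *et al.*, arXiv:2604.06004.

[7] K. Zhang *et al.*, arXiv:2612.33197.

[8] E. L. Hazlett, Y. Zhang, R. W. Stites, and K. M. O'Hara, Phys. Rev. Lett. **108**, 045304 (2012).

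[9] V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) **322**, 2 (2007).

[10] H. Tajima, Phys. Rev. A **97**, 043613 (2018); arXiv:1802.00919.

[11] H. Tajima, arXiv:1902.11081.

[12] B. C. Mulkerin, X.-J. Liu, and H. Hu, arXiv:2003.06095.

[13] O. Tchernyshyov, Phys. Rev. B **56**, 3372 (1997).

[14] P. Lange, O. Tsyplyatyev, and P. Kopietz, arXiv:1704.05282.

[15] B. C. Carlson, Amer. Math. Monthly **79**, 615 (1972).

[16] G. Aarts and J. Smit, Nucl. Phys. B **511**, 451 (1998).

[17] E. Z. Kuchinskii and M. V. Sadovskii, arXiv:2608.19592; M. V. Sadovskii, arXiv:2611.01574.
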